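# Cubic bent functions far from the Maiorana–McFarland class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that homogeneous cubic bent functions without affine derivatives exist outside the completed Maiorana–McFarland class in every even dimension $n\ge10$. This range is best possible. We then construct cubic bent functions that are neither normal nor weakly normal, in every even dimension $n\ge30$. For large $n$ we obtain homogeneous examples without affine derivatives that are affine on no flat of dimension above $(63/128+o(1))n$, and others whose linearity index is $O(n^{2/3})$.

## 1. Introduction

For a Boolean function $f$ on $\mathbb F_2^n$ put $D_af(x)=f(x+a)+f(x)$. A subspace $U$ is an *$\mathcal M$-subspace* of $f$ if $D_uD_vf=0$ for all $u,v\in U$, that is, if $f$ is affine on every coset of $U$. It suffices to check this for $u,v$ in a basis. We use two invariants of extended-affine equivalence:

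- the *linearity index* $\operatorname{ind}(f)$, the largest dimension of an $\mathcal M$-subspace;
- $\alpha(f)$, the largest dimension of a flat (affine subspace) on which $f$ is affine.

Every bent function satisfies
$$\operatorname{ind}(f)\le\alpha(f)\le n/2 .$$
It lies in the completed Maiorana–McFarland class $\mathcal M^\#$ exactly when $\operatorname{ind}(f)=n/2$ (Dillon's criterion). It is normal or weakly normal exactly when $\alpha(f)=n/2$. Thus $\alpha(f)<n/2$ is a stronger property than $f\notin\mathcal M^\#$.

If $\deg f\le3$, then $T_f(u,v,w)=D_uD_vD_wf$ is an alternating trilinear form. It vanishes on the direction of any flat on which $f$ is affine. Put
$$\operatorname{FP}(f)=\{a:T_f(a,\cdot,\cdot)=0\}=\{a:D_af\text{ is affine}\}.$$
We say that $f$ has *no affine derivatives* if $\operatorname{FP}(f)=0$. A function is *homogeneous cubic* if all monomials of its algebraic normal form have degree three.

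### Previous results

All cubic bent functions in at most eight variables lie in $\mathcal M^\#$ (Dillon, Braeken; see [1]). The main theorem of Polujan and Pott [1] gives cubic bent functions outside $\mathcal M^\#$ for all even $n\ge10$. They can be chosen homogeneous for $n\ge26$, without affine derivatives for $n\ge26$, and with both properties for $n\ge50$. Polujan and Pott asked whether $50$ can be replaced by $10$.

Zhang, Pasalic, Bapić and Wang [2] improved on the instances in [1] using direct and indirect sums. Li et al. [3] gave a ten-variable cubic bent function outside $\mathcal M^\#$ with a computer-free proof. See [4] for a recent survey. To my knowledge the full range $n\ge10$ has remained open.

Bent functions with $\alpha(f)<n/2$ are known in degrees at least four [5]. Whether cubic ones exist was asked in [1], and again by Gillot, Langevin and Polujan [6].

Bent functions of high degree with linearity index one are known [7]. In degree three, the direct sums of [1] give $\operatorname{ind}(f)\le2n/5$ when $10\mid n$. I know of no earlier sublinear bound.

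### New results

**Theorem 1.** A homogeneous cubic bent function on $\mathbb F_2^n$ without affine derivatives and outside $\mathcal M^\#$ exists if and only if $n$ is even and $n\ge10$.

**Theorem 2.** For every even $n\ge30$ there is an explicit cubic bent function $F$ on $\mathbb F_2^n$ with $\alpha(F)<n/2$. For every even $n\ge60$ there is one that is also homogeneous and has no affine derivatives.

**Theorem 3.** For all sufficiently large even $n$ there are homogeneous cubic bent functions $F_1,F_2$ on $\mathbb F_2^n$ without affine derivatives such that
$$\alpha(F_1)\le\frac{63}{128}\,n+O(n^{2/3}),\qquad \operatorname{ind}(F_2)=O(n^{2/3}).$$

Theorem 1 starts from two functions whose properties were computed in [1]. Theorems 2 and 3 use no computer calculation. Their constants are not claimed to be optimal.

### A bentness criterion

The dual $g^*$ of a bent function $g$ in $k$ variables is defined by $\sum_w(-1)^{g(w)+u\cdot w}=2^{k/2}(-1)^{g^*(u)}$. We use the following special case of a construction of Carlet [8].

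**(C)** *If $h(z)$ is bent, each $g_z(w)$ is bent, and $z\mapsto g_z^*(u)$ is affine for every $u$, then $h(z)+g_z(w)$ is bent.*

Indeed, summing the Walsh transform over $w$ first leaves $\pm2^{k/2}$ times a Walsh coefficient of $h$.

## 2. Proof of Theorem 1

We give an operation that adds four variables and preserves all the required properties. On $\mathbb F_2^4$ define
$$Q_0=w_1w_3+w_2w_4,\qquad Q_1=(w_1+w_4)(w_2+w_3),$$
$$Q_2=w_1(w_2+w_3+w_4)+w_2w_3+w_2,$$
and put
$$P(s,t,w)=Q_0(w)+sQ_1(w)+tQ_2(w)+st(w_2+w_3).$$

Let $B_i$ be the polar form of $Q_i$. The forms $B_0$, $B_2$ and $B_1+B_2$ have Pfaffian $1$, so they are nondegenerate. The radical of $B_1$ is
$$L=\langle(1,0,0,1),(0,1,1,0)\rangle,$$
and every $B_i$ vanishes on $L\times L$.

**Proposition 4.** Let $h(z_1,\dots,z_n)$ be a homogeneous cubic bent function, and let $F(z,w)=h(z)+P(z_1,z_2,w)$. Then:

1. $F$ is bent and linearly equivalent to a homogeneous cubic function.
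2. $\operatorname{FP}(F)=\{(v,0):v\in\operatorname{FP}(h),\ v_1=v_2=0\}$.
3. $\operatorname{ind}(F)\le d+2$, where $d$ is the largest dimension of an $\mathcal M$-subspace of $h$ contained in $\{z_2=0\}$.

*Proof.* (1) The four functions $P(s,t,\cdot)$ are bent, with the following duals.

| $(s,t)$ | $P(s,t,w)$ | dual |
|---|---|---|
| $(0,0)$ | $w_1w_3+w_2w_4$ | $u_1u_3+u_2u_4$ |
| $(1,0)$ | $w_1w_2+w_3w_4$ | $u_1u_2+u_3u_4$ |
| $(0,1)$ | $w_1w_4+w_2(w_1+w_2+w_3+w_4)$ | $u_1u_4+u_3(u_1+u_2+u_4)$ |
| $(1,1)$ | $w_1w_4+w_3(w_1+w_2+w_3+w_4)$ | $u_1u_4+u_2(u_1+u_3+u_4)$ |

The duals sum to zero, so they depend affinely on $(s,t)$. By (C), $F$ is bent.

Now substitute $z_1=\sigma+w_1+w_2$ and write $t=z_2$. The function $h$ stays homogeneous, because $\sigma,w_1,w_2$ are distinct from $z_2,\dots,z_n$. The function $P$ becomes
$$
\begin{aligned}
&(\sigma+w_2)w_1w_3+(\sigma+w_1)w_2(w_4+t)+\sigma w_1w_2\\
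&\quad+(\sigma+w_1+w_2)w_3(w_4+t)+t(w_1w_2+w_1w_3+w_1w_4+w_2w_3),
\end{aligned}
$$
which is also homogeneous cubic.

(2) Whenever $v'_1=v'_2=0$, we have
$$T_F\big((v,w),(v',w'),(0,w'')\big)=(v_1B_1+v_2B_2)(w',w'').\tag{1}$$
Let $u\in\operatorname{FP}(F)$. Taking $u$ as the first argument in (1) shows that its coordinates $z_1,z_2$ vanish. Taking it as the second argument, with $v=e_2$, then shows that its $w$-part vanishes. Finally, $D_{(v,0)}F=D_vh$ when $v_1=v_2=0$.

(3) Let $U$ be an $\mathcal M$-subspace of $F$. Put
$$U_0=U\cap\{z_1=z_2=0\},\qquad U_{00}=U_0\cap\{w=0\}.$$
For $(v',0)\in U_{00}$ and $(v,w)\in U$ we have
$$D_vD_{v'}h=D_{(v,w)}D_{(v',0)}F=0.\tag{2}$$
In particular $\dim U_{00}\le d$. There are three cases.

*Case 1: $z_2$ is not identically zero on $U$.* Since $B_2$ and $B_1+B_2$ are nondegenerate, (1) gives $U_0=U_{00}$. Hence $\dim U\le d+2$.

*Case 2: $z_2=0$ on $U$, but some $(v,w)\in U$ has $v_1=1$.* By (1), the $w$-projection of $U_0$ lies in $L$. Hence $\dim U\le\dim U_{00}+3$. By (2), $z(U_{00})+\langle v\rangle$ is an $\mathcal M$-subspace of $h$ in $\{z_2=0\}$. So $\dim U_{00}\le d-1$.

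*Case 3: $z_1=z_2=0$ on $U$.* Put $U'=U\cap\{w\in L\}$ and $J=\{l\in L:(0,l)\in U\}$. Second derivatives of $P$ along $U'$ vanish, so $z(U')$ is an $\mathcal M$-subspace of $h$. This gives $\dim U'\le d+\dim J$.

For $l\in J$ and $(v,w)\in U$ we have $0=D_{(0,l)}D_{(v,w)}F(0)=B_0(l,w)$. Thus $w(U)+L$ is $B_0$-orthogonal to $J$, and
$$\dim U/U'=\dim\,(w(U)+L)/L\le2-\dim J.$$
Adding the two bounds gives $\dim U\le d+2$. ∎

*Proof of Theorem 1.* Necessity was recalled in the introduction. By Proposition 4, an example in $n$ variables gives one in $n+4$ variables. It remains to treat $n=10$ and $n=12$.

The appendix of [1] lists homogeneous cubic bent functions $h_4^{10}$ and $h_1^8$, in ten and eight variables, with
$$h_4^{10}\notin\mathcal M^\#,\qquad \operatorname{FP}(h_4^{10})=0,\qquad \dim\operatorname{FP}(h_1^8)=1.$$
The first function settles $n=10$.

Let $h=h_1^8$ and $\operatorname{FP}(h)=\{0,a\}$. Permute the coordinates so that $a_2=1$. Suppose that $\{z_2=0\}$ contains a four-dimensional $\mathcal M$-subspace $U$ of $h$. Then $U'=U+\langle a\rangle$ has dimension five, and $T_h(U',U',\cdot)=0$. So $u\mapsto T_h(u,\cdot,\cdot)$ maps $U'$ into the three-dimensional space of alternating forms on $\mathbb F_2^8/U'$. Its kernel has dimension at least two and lies in $\operatorname{FP}(h)$, a contradiction.

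Hence $d\le3$ in Proposition 4. We obtain a twelve-variable homogeneous cubic bent function with $\operatorname{FP}=0$ and linearity index at most $5$. ∎

## 3. Making any cubic bent function homogeneous

This section shows that homogeneity and the absence of affine derivatives cost only $O(\sqrt n)$ extra variables. The first lemma extends the fact from [5] that adding a product of two new variables preserves non-weak-normality.

**Lemma 5.** Let $\pi$ be a permutation of $\mathbb F_2^m$, and let $f_y(z)$ be bent for each $y\in\mathbb F_2^m$. Then $F(x,y,z)=x\cdot\pi(y)+f_y(z)$ is bent, and
$$\alpha(F)\le m+\max_y\alpha(f_y),\qquad \operatorname{ind}(F)\le m+c,$$
where $c$ is the largest dimension of a common $\mathcal M$-subspace of all the $f_y$.

*Proof.* Summing the Walsh transform over $x$ fixes $y$, so $F$ is bent.

Let $F$ be affine on a flat $A$ with direction $U$, and put $K=\{u:(u,0,0)\in U\}$. For $u\in K$, the derivative $u\cdot\pi(y)$ is constant on $A$. So $\pi$ maps $y(A)$ injectively into a coset of $K^\perp$, and $\dim y(U)+\dim K\le m$.

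It follows that $U'=z(U\cap\{y=0\})$ has dimension at least $\dim U-m$. For every $(x,y,z)\in A$, the function $f_y$ is affine on $z+U'$. If $U$ is an $\mathcal M$-subspace, this holds for all $y$ and $z$. ∎

The idea of homogenizing a bent function by a change of basis is due to Seberry, Xia and Pieprzyk [9]. Suppose a cubic function $F$ satisfies $D_bD_{b'}F(0)=0$ for all $b,b'$ in some basis. Then $F$ has no quadratic monomials in that basis, so it is equivalent to a homogeneous function.

**Proposition 6.** Let $f$ be a bent function of degree at most three in $N$ variables. Let $m$ be a positive multiple of $5$ with $m(m-5)/2\ge N$. Then there is a homogeneous cubic bent function $F$ in $N+2m$ variables, without affine derivatives, such that
$$\alpha(F)\le\alpha(f)+m,\qquad \operatorname{ind}(F)\le\operatorname{ind}(f)+m.$$

*Proof.* **A ten-variable function.** With indices modulo $5$, put
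$$\pi_i(y)=y_{i-1}+y_{i+1}+y_iy_{i+1},\qquad H_0(x,y)=\sum_i x_i\pi_i(y)+\sum_i y_{i-1}y_iy_{i+1}.$$
Up to a cyclic shift, $\pi$ is Daemen's map $\chi$, which is a permutation in odd length [10].

We claim that $H_0$ vanishes on all sums of at most two vectors of the basis
$$(0,e_i),\quad(e_i,\ e_i+e_{i+3})\qquad(i\in\mathbb Z/5).$$
This is clear when $x=0$. By cyclic symmetry, the remaining cases are as follows.

| $x$ | support of $y$ | $x\cdot\pi(y)$ | $\sum y_{i-1}y_iy_{i+1}$ |
|---|---|---|---|
| $e_0$ | $\{0,3\},\{0\},\{3\},\{0,1,3\},\{0,2,3\}$ | 0 | 0 |
| $e_0$ | $\{0,3,4\}$ | 1 | 1 |
| $e_0+e_1$ | $\{0,1,3,4\}$ | 0 | 0 |
| $e_0+e_2$ | $\{2,3\}$ | 0 | 0 |

**The extension.** Let $H$ be the direct sum of $m/5$ copies of $H_0$, with the resulting basis $b_1,\dots,b_{2m}$. The vectors $y(b_a)$ are distinct. They consist of all unit vectors and some weight-two vectors supported within single blocks.

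There are $m(m-5)/2$ pairs of $y$-coordinates from different blocks. Choose $N$ such pairs, with indicator vectors $\eta_1,\dots,\eta_N$ and corresponding quadratic monomials $\mu_1,\dots,\mu_N$. Define
$$F(x,y,z)=H(x,y)+f(z)+\sum_{i=1}^N z_iR_i(y+\eta_i),$$
where the $R_i$ have degree at most two, satisfy $R_i(0)=0$, and are chosen below. Lemma 5 gives bentness and both inequalities.

Extend the basis by $c_i=(0,\eta_i,e_i)$, and write $\delta(u,v)=D_uD_v(H+f)(0)$. We know that $\delta(b_a,b_{a'})=0$. So $F$ has no quadratic monomials in the extended basis provided that
$$R_i(y(b_a))=\delta(c_i,b_a),\qquad R_i(\eta_j)+R_j(\eta_i)=\delta(c_i,c_j)\quad(j<i).\tag{3}$$

A function of degree at most two can take arbitrary values on the vectors of weight at most two. We can therefore choose $R_1,\dots,R_N$ in turn to satisfy (3). When $R_i$ is chosen, its values at $\eta_j$ for $j\ge i$ are still free. Use them to give $\mu_i$ coefficient $1$ in $R_i$, and each $\mu_j$ with $j>i$ coefficient $0$.

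**No affine derivatives.** Suppose $D_{(a,b,c)}F$ is affine. The coefficient of $x_i$ in this derivative is $b_iy_{i+1}+b_{i+1}y_i$ plus a constant, with indices taken within the block. Hence $b=0$. It follows that
$$\sum_i a_i\pi_i(y)+\sum_i c_iR_i(y+\eta_i)$$
is affine, where $a_i,c_i$ now denote the coordinates of $a,c$. No $\mu_j$ occurs in any $\pi_i$, and the matrix of coefficients of the $\mu_j$ in the $R_i$ is unitriangular. So $c=0$. The quadratic parts of the $\pi_i$ are distinct monomials, so $a=0$.

Passing to the extended basis and deleting the affine terms completes the proof. ∎

## 4. A pair of bent functions with incompatible flats

We construct two bent functions $g_0,g_1$ with the same cubic part. Switching between them with a variable $t$ will force a loss of dimension on flats where $t$ varies.

Let $\mathcal P_d$ be the space of polynomials in $\xi$ of degree at most $d$ with coefficients in $\mathbb F_2^2$. Put
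$$X=\mathcal P_3,\qquad \Lambda=\mathcal P_2,\qquad Y=(\mathbb F_2^2)^3,\qquad Z=X\oplus Y.$$
Thus $\dim Y=6$ and $\dim Z=14$. Identify $\Lambda$ with the dual of $Y$ through $\lambda\cdot y=\sum_{i=0}^2\lambda_i\cdot y_i$. The symbol $\perp$ refers to this pairing.

For a cubic function $\varphi$ on $Y$, and with $\nu(a,b)=ab$ on $\mathbb F_2^2$, define
$$
\begin{aligned}
g_0^\varphi(x,y)&=x_0\cdot y_0+x_1\cdot y_1+x_2\cdot y_2+\nu(x_3)+\varphi(y),\\
g_1^\varphi(x,y)&=x_1\cdot y_0+x_2\cdot y_1+x_3\cdot y_2+\nu(x_0)+\varphi(y).
\end{aligned}
$$
Both are Maiorana–McFarland bent functions. Their sum is quadratic, so $(z,t)\mapsto g_t^\varphi(z)$ is cubic. Their duals depend affinely on $t$, as does every function of one bit.

Let $\beta_i$ be the polar form of the quadratic function $g_i^\varphi+\varphi$, and put $\omega=\beta_0+\beta_1$. The definitions give three facts.

**(F1)** The radical of $\beta_i|_X$ is $\xi^i\Lambda$, of codimension two in $X$. For $\lambda\in\Lambda$ we have $\beta_i(\xi^i\lambda,(x,y))=\lambda\cdot y$.

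**(F2)** The radical of $\omega|_X$ is $\xi\mathcal P_1$, of codimension four in $X$. For $\gamma\in\mathcal P_1$ we have $\omega(\xi\gamma,(x,y))=((1+\xi)\gamma)\cdot y$.

**(F3)** If $u\in X$ and $v\in Z$, then $D_uD_vg_i^\varphi=\beta_i(u,v)$.

### Choosing the cubic part

By comparing degrees, every nonzero subspace $E\subseteq\Lambda$ satisfies $\dim(E+\xi E)\ge\dim E+1$. Call a subspace $E\subseteq\Lambda$ *thin* if $\dim(E+\xi E)\le\dim E+1$. Call $\varphi$ *good* if $\operatorname{FP}(\varphi)=0$ and $T_\varphi$ is nonzero on $E^\perp$ for every thin $E$.

Write $y_i=(a_i,b_i)$, and identify it with $a_i+\theta b_i\in\mathbb F_4$, where $\theta^2=\theta+1$.

**Lemma 7.** The functions
$$\varphi_1=\operatorname{Tr}_{\mathbb F_4/\mathbb F_2}(\theta y_0y_1y_2),\qquad \varphi_2=a_0a_1a_2+(a_0+b_0)b_1b_2$$
are good. Some contraction $T_{\varphi_2}(u,\cdot,\cdot)$ has rank two, whereas no contraction of $T_{\varphi_1}$ does.

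*Proof.* We have $T_{\varphi_1}=\operatorname{Tr}(\theta\det)$, whose contraction with any nonzero vector has rank four. The function $\varphi_2$ is a sum of two products formed from six independent linear forms, and its derivative with respect to $b_0$ is $b_1b_2$. This proves the last assertion and shows that $\operatorname{FP}=0$ for both functions.

A thin space $E$ of dimension $e\ge1$ has a basis $p,\xi p,\dots,\xi^{e-1}p$. To see this for $e\ge2$, put $E_1=\{\lambda\in E:\xi\lambda\in E\}$. It has dimension $e-1$, and $E_1+\xi E_1\subseteq E$. So $E_1$ is thin and $E=E_1+\xi E_1$, and induction applies. In particular $e\le3$.

Let $E$ be thin of dimension $e$, and suppose that $T=T_{\varphi_j}$ vanishes on $W=E^\perp$.

*Case $e\le1$.* Then $T$ vanishes on a five-dimensional subspace $W'$. Take $v\notin W'$. The alternating form $T(v,\cdot,\cdot)$ on $W'$ has a nonzero radical vector. That vector lies in $\operatorname{FP}(\varphi_j)$, a contradiction.

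*Case $e=3$.* Then $p$ is constant, and $W$ is one of $\{a=0\}$, $\{b=0\}$, $\{a=b\}$. On each of these spaces, both functions restrict to the product of the three coordinates. This is a contradiction.

*Case $e=2$, $j=1$.* Since $W\cap\theta W\ne0$, the space $W$ contains a line $\mathbb F_4u$. Hence $\det(u,v,w)=0$ for all $v,w\in W$, which forces $W$ to be an $\mathbb F_4$-plane. So $E$ is invariant under the adjoint of multiplication by $\theta$. This map acts coefficientwise, preserves degrees, and fixes no nonzero polynomial. But $p$ is the only element of its degree in $E=\langle p,\xi p\rangle$, a contradiction.

*Case $e=2$, $j=2$.* If $E$ contains a nonzero linear form in $a$ alone, then the second component of $p$ is zero. In that case $W\supseteq\{a=0\}$, which was excluded above. Otherwise $W$ projects onto the $a$-space. As $\dim W=4$, there is a nonzero $u\in W$ with $a_0+b_0=b_1=b_2=0$. Then $a(u)\ne0$, and
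$$T(u,v,w)=\det(a(u),a(v),a(w))$$
is nonzero for suitable $v,w\in W$, a contradiction. ∎

We also regard $T_\varphi$ as a form on $Z$, through the projection $y$.

### One block

**Lemma 8.** Let $\varphi$ be good, and let $S\subseteq S'\subseteq Z$ be subspaces with $T_\varphi(S,S',S')=0$. Consider the condition
$$\beta_i(S\cap X,S')=\beta_i(S'\cap X,S)=0.\tag{4}$$
If (4) holds for some $i\in\{0,1\}$, then $\dim S+\dim S'\le14$. If it holds for both values of $i$ and $\dim S+\dim S'=14$, then $S=0$.

*Proof.* Put $K=S\cap X$, $K'=S'\cap X$, $E=y(S)^\perp$ and $E'=y(S')^\perp$. With $a=\dim K-\dim E'$ and $a'=\dim K'-\dim E$, we have
$$\dim S+\dim S'=12+a+a'.$$
By (F1), condition (4) gives
$$K\cap\xi^i\Lambda\subseteq\xi^iE',\qquad K'\cap\xi^i\Lambda\subseteq\xi^iE.\tag{5}$$
Let $a_i\le a_i'$ be the dimensions of the images of $K$ and $K'$ in the symplectic plane $X/\xi^i\Lambda$. These images are orthogonal, so $a_i+a_i'\le2$. By (5), $a\le a_i$ and $a'\le a_i'$. This proves the bound.

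Now assume equality, with (4) holding for both $i$. Then the inclusions (5) are equalities, and $(a,a')$ is $(1,1)$ or $(0,2)$. In particular
$$E'+\xi E'\subseteq K,\qquad E+\xi E\subseteq K'.$$
If $a'=1$, then $E$ is thin. This is impossible, because $T_\varphi$ vanishes on $y(S)=E^\perp$.

So $a=0$, which forces $E'=0$ and $K=0$. Then $y(S')=Y$, whence $y(S)\subseteq\operatorname{FP}(\varphi)=0$. Thus $S=0$. ∎

### Many blocks

**Lemma 9.** Let $T_j$ be alternating trilinear forms on finitely many spaces $V_j$. If $\bigoplus T_j$ vanishes on a subspace $W\subseteq\bigoplus V_j$, then $\operatorname{codim}W\ge\#\{j:T_j\ne0\}$.

*Proof.* Replacing $V_j$ by the projection of $W$, when that is smaller, lowers the left side by at least one and the right side by at most one. So assume that all projections are onto.

Extend scalars to an infinite field. Choose $u\in W$ with $T_j(u_j,\cdot,\cdot)\ne0$ whenever $T_j\ne0$. This only requires avoiding finitely many proper subspaces. Then $W$ is totally isotropic for the alternating form $\bigoplus T_j(u_j,\cdot,\cdot)$, whose rank is at least $2\#\{j:T_j\ne0\}$. ∎

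**Lemma 10.** Let $\psi_1,\dots,\psi_k$ be good, let $U\subseteq Z^k$ be a subspace, and put $K=U\cap X^k$. Suppose that $\bigoplus T_{\psi_j}$ vanishes on $U$, and that
$$\sum_{j=1}^k\beta_{i_j}(u_j,v_j)=0\quad\text{for all }u\in K,\ v\in U,\ (i_j)\in\{0,1\}^k.\tag{6}$$
Then $\dim U\le6k$.

*Proof.* Put $W=y(U)$. Let $K_j\subseteq X$ and $W_j\subseteq Y$ be the projections of $K$ and $W$ to block $j$. For $i=0,1$ define
$$\Lambda_{j,i}=\{\lambda\in\Lambda:\xi^i\lambda\in K_j\},\qquad W_{j,i}=W_j\cap\Lambda_{j,i}^\perp,$$
$$a_{j,i}=\min(1,\ \dim K_j-\dim\Lambda_{j,i}),\qquad c_{j,i}=a_{j,i}+\dim\Lambda_{j,i}+\dim W_{j,i}.$$
Clearly $c_{j,i}\le7$.

**Claim.** If $c_{j,0}=c_{j,1}=7$, then $T_{\psi_j}$ is nonzero on $W_{j,0}$.

The hypothesis of the claim gives, for both $i$,
$$W_{j,i}=\Lambda_{j,i}^\perp,\qquad W_j^\perp\subseteq\Lambda_{j,i},\qquad \dim\Lambda_{j,i}\le\dim K_j-1.$$
So it suffices to show that $\Lambda_{j,0}$ is thin.

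Changing only $i_j$ in (6) shows that $\omega(u_j,v_j)=0$ for $u\in K$ and $v\in U$. Put $\Gamma=\{\gamma\in\mathcal P_1:\xi\gamma\in K_j\}$. By (F2),
$$\dim K_j\le\dim\Gamma+2,\qquad(1+\xi)\Gamma\subseteq W_j^\perp.$$
Thus $K_j$ contains $\xi\Gamma$, $(1+\xi)\Gamma$ and $\xi(1+\xi)\Gamma$. It therefore contains $\Gamma+\xi\Gamma+\xi^2\Gamma$.

If $\Gamma=0$, then $\dim\Lambda_{j,0}\le1$, so $\Lambda_{j,0}$ is thin. Otherwise put $E=\Gamma+\xi\Gamma\subseteq\Lambda_{j,0}$. Then
$$\dim\Gamma+1\le\dim E\le\dim\Lambda_{j,0}\le\dim K_j-1\le\dim\Gamma+1.$$
So $\Lambda_{j,0}=E$, and this space is thin because $E+\xi E\subseteq K_j$. The claim follows.

For each $j$, choose $i_j$ with $c_{j,i_j}\le6$ if possible. Otherwise take $i_j=0$ and call $j$ *exceptional*. Put
$$M=\bigoplus_j\Lambda_{j,i_j},\qquad R=\bigoplus_j\xi^{i_j}\Lambda.$$

The space $X^k/R$ is an orthogonal sum of symplectic planes. By (6), the image of $K$ in it is totally isotropic. This image is supported on the planes with $a_{j,i_j}=1$, so its dimension is at most $\sum_j a_{j,i_j}$.

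By (F1) and (6), dividing block $j$ by $\xi^{i_j}$ embeds $K\cap R$ in $M\cap W^\perp$. Therefore
$$
\begin{aligned}
\dim U=\dim K+\dim W
&\le\sum_j a_{j,i_j}+\dim(M\cap W^\perp)+\dim W\\
&=\sum_j a_{j,i_j}+\dim M+\dim(W\cap M^\perp).
\end{aligned}
$$
Finally apply Lemma 9 to $W\cap M^\perp\subseteq\bigoplus_jW_{j,i_j}$. With the claim, this gives
$$\dim U\le\sum_jc_{j,i_j}-\#\{\text{exceptional }j\}\le6k.\qquad∎$$

## 5. Proof of Theorem 2

On $Z\oplus Z\oplus\mathbb F_2^2$, which has dimension $30$, define
$$F(z_1,z_2,t_1,t_2)=g_{t_1}^{\varphi_1}(z_1)+g_{t_2}^{\varphi_2}(z_2)+t_1t_2.$$
This function is cubic, and it is bent by (C).

Suppose that $F$ is affine on a flat $A$ with direction $U$ of dimension $15$. Put $\kappa=\dim t(U)$ and $U_0=U\cap\{t=0\}$, so that $\dim U_0=15-\kappa$.

For fixed $t$, the function $F$ is bent in $28$ variables. Hence $\dim U_0\le14$, and $\kappa\ne0$.

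If $\kappa=2$, then $t$ takes all four values on $A$. By (F3), $U_0$ satisfies the hypotheses of Lemma 10. This gives $13=\dim U_0\le12$, which is false.

So $\kappa=1$ and $\dim U_0=14$. Let $S_j$ be the intersection of $U_0$ with the $j$-th copy of $Z$, and let $S_j'$ be the projection of $U_0$ to that copy. Then
$$\dim S_1+\dim S_2'=\dim S_2+\dim S_1'=14.\tag{7}$$
Since $T_F$ vanishes on $U_0$, we have $T_{\varphi_j}(S_j,S_j',S_j')=0$. Moreover, for $u\in S_j$ and $v\in U_0$,
$$0=D_uD_vF=D_uD_{v_j}g_{t_j}^{\varphi_j}(z_j)\quad\text{on }A.$$
By (F3), the pair $(S_j,S_j')$ therefore satisfies (4) for every value $i$ that $t_j$ takes on $A$.

Lemma 8 and (7) now give $\dim S_j+\dim S_j'=14$ for both $j$. At least one $t_j$ is nonconstant on $A$, and for that $j$ Lemma 8 gives $S_j=0$. By (7), it follows that $S_1=S_2=0$ and $S_1'=S_2'=Z$.

Thus $U_0$ is the graph of a linear automorphism of $Z$. Since $T_F$ vanishes on $U_0$, this automorphism identifies $T_{\varphi_1}$ with $T_{\varphi_2}$. That contradicts the last assertion of Lemma 7. Hence $\alpha(F)\le14$.

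By Lemma 5, adding products of new pairs of variables gives $\alpha<N/2$ in every even dimension $N\ge30$. Proposition 6 then gives homogeneous examples without affine derivatives for every even $n$ with
$$30+2m\le n\le2m+m(m-5)/2,\qquad m=15,20,25,\dots$$
These intervals are $[60,105]$, $[70,190]$, $[80,300]$, and so on. They cover all $n\ge60$. ∎

## 6. Proof of Theorem 3

Given $n$, let $m_0$ be the least positive multiple of $5$ with $m_0(m_0-5)/2\ge n$, and put $N=n-2m_0$. Then $m_0=O(\sqrt n)$. By Proposition 6, it suffices to prove each bound for some bent function of degree at most three in $N$ variables.

### The bound on $\alpha$

Let $k=\lfloor N/16\rfloor$. On $Z^k\oplus\mathbb F_2^k\oplus\mathbb F_2^k$ define
$$f(z,s,t)=\sum_{j=1}^k g_{t_j}^{\varphi_1}(z_j)+s\cdot t+G(s),$$
where $G$ is a uniformly random linear combination of the cubic monomials in $s$. For every $G$, the function $f$ is cubic, and it is bent by (C).

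We choose $G$ by the standard union bound. Fix a subspace $U$ with $\dim s(U)=e$. The restriction of $T_G$ to $s(U)$ is a uniformly random alternating trilinear form. So $T_f$ vanishes on $U$ with probability at most $2^{-\binom e3}$. There are at most $2^{(16k)^2}$ subspaces. We can therefore fix $G$ such that
$$T_f|_U=0\quad\Longrightarrow\quad\dim s(U)=O(k^{2/3}).$$

Let $f$ be affine on a flat $A$. Fixing $s$ gives a subflat $A_1$ of codimension $O(k^{2/3})$ in $A$. Let $U_1$ be its direction, and put $\kappa=\dim t(U_1)$ and $U_0=U_1\cap\{t=0\}$. We bound $\dim U_0$ in two ways.

First, $f$ is bent in $z$ for fixed $s$ and $t$. So $\dim U_0\le7k$.

Second, choose a set $I$ of $\kappa$ indices such that $(t_j)_{j\in I}$ takes all values on $A_1$. By (F3), Lemma 10 applies to $U_0\cap Z^I$. So $\dim U_0\le6\kappa+14(k-\kappa)$.

Together these give
$$\dim U_1\le\min(7k+\kappa,\ 14k-7\kappa)\le\frac{7(7k+\kappa)+(14k-7\kappa)}8=\frac{63k}8.$$
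Hence $\alpha(f)\le\frac{63}{128}(16k)+O(k^{2/3})$. Pad $f$ to $N$ variables using Lemma 5.

### The bound on the linearity index

Put $r=\lceil N^{2/3}\rceil$, $q=2^r$ and $m=r-3$. Let $\ell$ be the largest even integer with $r\ell+2m\le N$, and let $V=\mathbb F_q^\ell$. Choose alternating $\mathbb F_q$-bilinear forms $A_0,\dots,A_m$ on $V$ independently and uniformly at random. Write $\operatorname{Tr}$ for the absolute trace of $\mathbb F_q$.

A random alternating form on $V$ is nondegenerate with probability
$$\prod_{i=1}^{\ell/2}(1-q^{1-2i})\ge1-2/q.$$
So with probability at least $3/4$, all $2^m$ forms $A_0+\sum_{i\ge1}y_iA_i$ with $y\in\mathbb F_2^m$ are nondegenerate.

Call a tuple $(v_1,\dots,v_e)$ in $V$ *free* if the $v_a$ are $\mathbb F_2$-independent and the elements $v_a\wedge v_b\in\bigwedge^2_{\mathbb F_q}V$ with $a<b$ are also $\mathbb F_2$-independent. Put
$$d=\left\lceil\frac{2r\ell}{m+1}\right\rceil+2=O(N^{1/3}).$$
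Each $\operatorname{Tr}A_i$ is a uniformly random $\mathbb F_2$-linear functional on $\bigwedge^2_{\mathbb F_q}V$. So the expected number of free $d$-tuples that are pairwise orthogonal for all the $\operatorname{Tr}A_i$ is at most
$$2^{r\ell d-(m+1)\binom d2}\le1/2.$$
We can therefore fix forms for which the nondegeneracy condition holds and no such tuple exists.

Let $S\ne0$ be an $\mathbb F_2$-subspace that is totally isotropic for every $\operatorname{Tr}A_i$. Take a maximal free tuple $(v_1,\dots,v_e)$ in $S$, so that $1\le e<d$. By maximality, every $w\in S$ satisfies an equation $v\wedge w=\rho$, where $v\ne0$ lies in the $\mathbb F_2$-span of the $v_a$ and $\rho$ lies in the $\mathbb F_2$-span of the $v_a\wedge v_b$. Each such equation has at most $q$ solutions $w$. Therefore
$$\dim_{\mathbb F_2}S\le r+e+\binom e2\le r+d^2.$$

Choose quadratic Boolean functions $q_i$ on $V$ with polar forms $\operatorname{Tr}A_i$, and put
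$$f(x,y,w)=x\cdot y+q_0(w)+\sum_{i=1}^m y_iq_i(w),\qquad x,y\in\mathbb F_2^m.$$
Each function $q_0+\sum y_iq_i$ is bent, because its polar form is nondegenerate. A common $\mathcal M$-subspace of these functions is totally isotropic for every $\operatorname{Tr}A_i$. By Lemma 5, $f$ is bent and
$$\operatorname{ind}(f)\le m+r+d^2=O(N^{2/3}).$$
Padding to $N$ variables adds fewer than $2r$ variables, which preserves this estimate by Lemma 5. ∎
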